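\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\f}[1]{\mathsf{#1}}
\newcommand{\seq}[1]{\overline{#1}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\McK}{\mathrm{McK}}
\newcommand{\Val}{\mathrm{Val}_2}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\M}{\mathfrak{M}}

\begin{document}

\title{Second-Order Quantifier Elimination for Canonical Modal Axioms Is as Hard as Second-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Quantifier Elimination for Canonical Modal Axioms}
\institute{}
\maketitle

\begin{abstract}
Modal correspondence theory asks whether the second-order quantifiers in the frame condition of a modal axiom can be eliminated.
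The problem is known to be undecidable.
This leaves room for a procedure that succeeds on every eliminable axiom, or at least on every canonical one, perhaps by using a rich language of witnesses.
In this paper we determine the exact complexity of the problem: it is many-one equivalent to validity in full second-order logic, and it remains so for canonical axioms.
The lower bound already holds for the conjunctions of one fixed canonical formula with a variable-free formula.
It follows that no elimination procedure is complete for the elementary canonical axioms.
Some of these axioms have no witness in fixpoint logic, even with the help of a well-order, and there is a canonical axiom that is elementary if and only if the continuum hypothesis holds.
\end{abstract}

\section{Introduction}

A modal axiom $\varphi$ is \emph{elementary} if there is a first-order sentence $\alpha$ such that
$$
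\forall \seq{X}\,\forall u\,\ST_u(\varphi) \equiv \alpha ,
$$
where $\ST_u$ is the standard translation and $\seq{X}$ stands for the propositional variables of $\varphi$.
Finding the \emph{correspondent} $\alpha$ is an instance of \emph{second-order quantifier elimination (SOQE)}.
For example, $\Box p\to\Box\Box p$ corresponds to transitivity: if it fails at $u$ under some valuation, then it fails when $p$ is instantiated by the set of successors of $u$.
The McKinsey axiom $\Box\Diamond p\to\Diamond\Box p$ has no correspondent, but its conjunction with the transitivity axiom has one~\cite{vB83}.

Correspondence theory is the application for which the SCAN algorithm was designed~\cite{GO92}, and SCAN succeeds on all Sahlqvist formulas~\cite{GHSV}.
The algorithms SQEMA~\cite{CGV06} and ALBA~\cite{CP12} cover the larger class of inductive formulas.
They also establish that the input is \emph{canonical}, and hence axiomatizes a Kripke complete logic.
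The elementary canonical formulas are the class that this line of work sets out to approximate~\cite{CGV05}.

Many elimination methods proceed as in our example, by instantiating the quantifier.
Achammer, Hetzl and Schmidt~\cite{AHS25} call a tuple of predicates $\seq{\beta}$ a \emph{witness} for $\exists\seq{X}\,\psi$ if
\begin{equation}\label{eq.witness}
\exists \seq{X}\,\psi \equiv \psi[\seq{X}\leftarrow\seq{\beta}], \tag{$\ast$}
\end{equation}
and they extract witnesses from SCAN derivations.
They observe that an eliminable formula need not have a first-order witness, and suggest turning to more expressive languages.
Fixpoint witnesses are constructed in~\cite{AHS26}.

Two negative results are classical.
Van Benthem showed that first-order definability of arbitrary $\Pi^1_1$-sentences is not arithmetical, and raised the question of the complexity of the modal case~\cite{vB83,vB84}.
Chagrova proved that the modal case is undecidable, by simulating Minsky machines~\cite{Ch91,CC06}.
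Recent work treats special classes of frames~\cite{BT25} and obtains non-elementarity from circuit lower bounds~\cite{Ta26}.
We know of no published result that determines the complexity of the problem.
Undecidability does not rule out a procedure that is complete in the sense of a theorem prover, stopping with a correspondent whenever one exists.
Nor does it rule out that a richer language supplies witnesses for all elementary canonical axioms.

In this paper we answer van Benthem's question and rule out both possibilities.
We construct a canonical formula $\varphi_0$ with one modality, and compute from each second-order sentence $\theta$ a variable-free formula $\varepsilon_\theta$, such that
$$
\theta \text{ is valid}\quad\Longleftrightarrow\quad \varphi_0\land\varepsilon_\theta \text{ is elementary}
$$
(Theorem~\ref{thm.main}).
Together with a matching upper bound, this shows that the elementary formulas and the elementary canonical formulas both form sets many-one equivalent to second-order validity.
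Before its translation to one modality, $\varphi_0$ is a Sahlqvist formula together with a single McKinsey axiom.

The closest earlier work is Thomason's reduction of second-order logic to frame consequence between modal formulas~\cite{Th75}, which we use.
It suggests that elementarity of unrestricted formulas is hard.
It cannot be applied directly to canonical formulas, because the frame consequences of a canonical formula are recursively enumerable.
Our starting point is instead a variant of Fine's example of a canonical formula that is not elementary~\cite{Fi75}.
It says that a family of sets generates an ultrafilter, and it fails to be elementary only because this ultrafilter can be non-principal.
We add Sahlqvist axioms under which a non-principal ultrafilter forces the frame to contain a counterexample to a given frame consequence.
The difficulty is that Sahlqvist axioms cannot say that two points are distinct, so their frames may be badly collapsed versions of the intended one.
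We overcome it with two colouring arguments.
The first closes the ultrafilters under products and applies Sierpi\'nski's colouring of pairs~\cite{Si33} to obtain finiteness.
The second colours words by parity to obtain comprehension.
Colourings have been used in the study of canonicity before, notably in~\cite{Hu90,HV05}.

Section~\ref{sec.prelim} fixes notation and states the results we quote.
Section~\ref{sec.rules} introduces the two kinds of axioms we need, and Section~\ref{sec.axioms} lists the axioms.
Section~\ref{sec.main} contains the colouring arguments and the main result.
Section~\ref{sec.witnesses} draws the consequences for elimination procedures and witnesses, and Section~\ref{sec.discussion} discusses their scope.
Proofs not given in the main text are in the appendix.

\section{Preliminaries}\label{sec.prelim}

We work in ZFC and use the terminology of~\cite{BRV}.
\emph{Basic} modal formulas have a single modality $\Diamond$.
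We also use languages with several diamonds $\dia{T}$, their duals $[T]$, and modal constants, which a frame interprets as unary predicates.
We write $T[x]$ for the set of $T$-successors of $x$.
A formula is \emph{valid at} a point if it is true there under all valuations, and \emph{valid in} a frame if it is valid at all its points.
We write $\delta\models\gamma$ if every frame validating $\delta$ validates $\gamma$.

A first-order formula $\alpha(w)$ is a \emph{local correspondent} of $\varphi$ if in every frame it holds of exactly the points at which $\varphi$ is valid.
In that case $\varphi$ is \emph{locally elementary}, and in particular elementary.

A \emph{descriptive frame} is a frame with a compact Hausdorff zero-dimensional topology in which successor sets are closed, constants are clopen and the diamonds preserve clopen sets.
In such a frame the image of a closed set under each relation is closed.
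Validity in a descriptive frame refers to clopen valuations only.
We call $\varphi$ \emph{canonical} if, whenever it is valid in a descriptive frame, it is valid in the underlying Kripke frame.
This property, also known as d-persistence, implies validity in the canonical frames over any number of variables.
Adding a variable-free conjunct preserves canonicity.
By Sahlqvist's theorem, every Sahlqvist formula is canonical and has a computable local correspondent~\cite[Sects.~3.6, 5.6]{BRV}.

Let $\Val$ be the set of valid sentences of second-order logic with the full semantics.
For every $n$, the set of true sentences of $n$-th order arithmetic reduces to $\Val$.
By Tarski's theorem, $\Val$ is therefore not definable in arithmetic of any finite order; see, e.g.,~\cite{Va01}.

\begin{theorem}[Thomason~\cite{Th75}]\label{thm.thomason}
There are a basic modal formula $\delta$ and a computable map $\theta\mapsto\gamma_\theta$ from second-order sentences to basic modal formulas such that $\theta$ is valid if and only if $\delta\models\gamma_\theta$.
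\end{theorem}

Thomason states this for monadic sentences about one binary relation.
Full second-order validity reduces to that case by the usual coding of tuples.

\section{Rules and Roots}\label{sec.rules}

We first work with many modalities.
Consider a signature of unary predicates, finitely many binary relations and finitely many unary functions.
Its modal language has a constant for each predicate, two diamonds $\dia{T}$ and $\dia{T^\smile}$ for each relation or function symbol $T$, and a diamond $\dia{U}$.
A \emph{component} is a frame for this language in which $U$ is the universal relation, $T^\smile$ is the converse of $T$, and the function symbols denote total functions.
The \emph{structural axioms} are the Sahlqvist formulas
\begin{gather*}
p\to\dia{U}p,\qquad \dia{U}\dia{U}p\to\dia{U}p,\qquad p\to[U]\dia{U}p,\\
p\to[T]\dia{T^\smile}p,\qquad p\to[T^\smile]\dia{T}p,\qquad \dia{f}\top,\qquad \dia{f}p\to[f]p,
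\end{gather*}
for all $T$ and all function symbols $f$.

Almost all our axioms will be first-order sentences of the following form, which is a simple special case of Kracht's~\cite{Kr93}.

\begin{definition}
A \emph{test} is a variable-free modal formula, used as a unary predicate.
A \emph{path} is a possibly empty sequence of modalities, used as the composition of their relations.
A \emph{rule} is a sentence
$$
\forall x\,\forall x'\,\bigl(\eta(x)\land\pi(x,x')\land\eta'(x')\to\exists y\,B\bigr),
$$
where $\eta,\eta'$ are tests and $\pi$ is a path.
The formula $B$ is built with $\land$ and $\lor$ from tests applied to $x$, $x'$ or $y$, and from atoms $\rho(v,v')$, where $\rho$ is a path, $v\in\{x,x'\}$ and $v'\in\{x,x',y\}$.
\end{definition}

For terms $s,t$, a literal $P(t(v))$ or $\neg P(t(v))$ is a test.
The atoms $s(v)=t(v')$ and $T(s(v),t(v'))$ are path atoms, which can be read in either direction.
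So a rule has at most two universal variables, joined in the premise by at most one binary atom (take $\pi=U$ if there is none).
In its conclusion, no binary atom has the existential variable on both sides.

\begin{lemma}\label{lem.rules}
For every rule one can compute a Sahlqvist formula that is valid in exactly the components satisfying the rule.
\end{lemma}

There are two further axioms.
They concern binary relations $R$ and $S$:
\begin{align*}
\Dir&:\quad \dia{R}[S]p\land\dia{R}[S]q\to\dia{R}[S](p\land q),\\
\McK&:\quad \dia{R}\top\to\dia{R}[S]p\lor\dia{R}[S]\neg p .
\end{align*}
We write $\f{Root}$ for the test $\dia{R}\top$ and call its points \emph{roots}.
The formula $\Dir$ is Sahlqvist.
It says that for $b,b'\in R[r]$ there is $b''\in R[r]$ with $S[b'']\subseteq S[b]\cap S[b']$.
The McKinsey axiom $\McK$ adds that, at a root $r$, the sets $S[b]$ with $b\in R[r]$ generate an ultrafilter or the improper filter.

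\begin{definition}
A root $r$ is \emph{tame} if some $b\in R[r]$ has at most one $S$-successor, and \emph{wild} otherwise.
\end{definition}

Tameness is first-order, and $\McK$ is valid at every tame root.

\begin{lemma}\label{lem.roots}
\begin{enumerate}[(i)]
\item Let $r$ be a root of a Kripke frame validating $\Dir$ and $\McK$, and let $c$ map the frame to a finite set.
Then $c$ is constant on $S[b]$ for some $b\in R[r]$.
\item In a descriptive frame validating $\Dir$ and $\McK$, all roots are tame.
\end{enumerate}
\end{lemma}

\begin{example}\label{ex.ultrafilter}
Let $\U$ be a non-principal ultrafilter on $\N$.
Take a root $r$ with $R[r]=\U$, and let $S[b]=b$ for $b\in\U$.
This frame validates $\Dir\land\McK$, and $r$ is wild.
In a countable elementary subframe, a diagonal argument gives a set that splits each of the countably many infinite sets $S[b]$, so $\McK$ fails.
Thus $\Dir\land\McK$ is not elementary.
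By Lemma~\ref{lem.roots}(ii) it is canonical.
\end{example}

Our plan is to add rules so that frames like the one in this example exist only if $\delta\not\models\gamma$.

\section{The Axioms}\label{sec.axioms}

Fix a basic modal formula $\delta$ with variables $p_1,\dots,p_k$.
Let $\Lambda=\{0,1\}^k$, with componentwise addition modulo $2$.
We identify a valuation of $p_1,\dots,p_k$ with a map into $\Lambda$.
We first describe the intended component, which also introduces the signature, and then list the properties of it that we keep as rules.

Let $(A,E)$ be an infinite frame validating $\delta$, and let $A^*$ be the set of words over $A$.
For $b\subseteq A^*$ write $x\sim_b x'$ if $x=x'$ or there are words $u,v$ with $uxv,\,ux'v\in b$.
Call $b$ \emph{rich} if there is a finite set $T\subseteq A$ such that every $x\in A$ is $\sim_b$-related to an element of $T$.

\begin{lemma}\label{lem.rich}
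There is an ultrafilter $\U_0$ on $A^*$ all of whose members are rich and infinite.
\end{lemma}

Put $Y_0=A^*$ and $Y_{n+1}=Y_n\times Y_n$.
For $b\subseteq Y_{n+1}$ and $y\in Y_n$ let $b_y=\{y'\mid (y,y')\in b\}$.
Let $\U_{n+1}$ be the product ultrafilter, which consists of those $b$ for which $D_b=\{y\mid b_y\in\U_n\}$ belongs to $\U_n$.
For each $b\in\U_{n+1}$ choose $y^b_0\in D_b$ and then $y^b_{i+1}\in b_{y^b_i}\cap D_b$.
Thus $(y^b_i,y^b_{i+1})\in b$ for all $i$.

\begin{definition}\label{def.intended}
The \emph{intended component} $\M(A,E)$ is the disjoint union of the following kinds of points.
\begin{enumerate}[(a)]
\item The points of $A$. They satisfy $\f{Pt}$ and carry the relation $E$.
\item The numbers $n\in\N$, with $\f{next}\,n=n+1$. Only $0$ satisfies $\f{Base}$.
\item The elements of the sets $Y_n$.
Words satisfy $\f{Word}$, and the empty word satisfies $\f{Nil}$.
For a letter $x$ and a word $w$ we have $\f{hd}(xw)=x$ and $\f{tl}(xw)=w$.
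On $Y_{n+1}$ the functions $\f{fst},\f{snd}$ are the projections.
\item The sets $b\in\U_n$, with $R(n,b)$, and with $S(b,y)$ for $y\in b$.
If $n>0$, then $b$ satisfies $\f{Prod}$, $\f{row}\,b=y^b_0$ and $\f{col}\,b=b_{y^b_0}$.
\item The pairs $q=(b,w)$, where $b$ satisfies $\f{Prod}$ and $w\in A^*$.
They satisfy $\f{Step}$, and $\f{set}\,q=b$, $\f{word}\,q=w$, $\f{val}\,q=y^b_{|w|}$.
If $w$ is nonempty, then $\f{tl}\,q=(b,\f{tl}\,w)$.
\item The tuples $d=(u,x,x',v)$ with $u,v\in A^*$ and $x,x'\in A$.
They satisfy $\f{Swap}$, and $\f{left}\,d=uxv$, $\f{right}\,d=ux'v$, $\f{old}\,d=x$, $\f{new}\,d=x'$.
If $u$ is nonempty, then $\f{tl}\,d=(\f{tl}\,u,x,x',v)$.
\item The triples $z=(b,w,h)$, where $b\in\U_0$, $w\in A^*$, and $h$ is a partial map from $A$ to $\Lambda$ such that each $x\notin\mathrm{dom}\,h$ is $\sim_b$-related to a letter of $w$.
They satisfy $\f{Node}$, and they satisfy $\f{Init}$ if $h$ is empty.
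We put $\f{set}\,z=b$ and $\f{word}\,z=w$.
If $w$ is nonempty and $\lambda\in\Lambda$, then $\f{ch}_\lambda z=(b,\f{tl}\,w,h')$.
Here $h'$ extends $h$ by giving the value $\lambda$ to each $x\notin\mathrm{dom}\,h$ with $x\sim_b\f{hd}\,w$.
\item The pairs $g=(z,x)$, with $z=(b,w,h)$ as in (g) and $x\in A$.
They satisfy $\f{Pair}$, and $\f{node}\,g=z$, $\f{pt}\,g=x$.
The predicate $\f{L}_\lambda$ holds of $g$ if $h(x)=\lambda$.
We put $E((z,x),(z,x'))$ if $E(x,x')$.
\end{enumerate}
Predicates and relations hold only where stated, and functions are the identity where no value has been given.
\end{definition}

The nodes in (g) form decision trees.
Starting from the empty valuation, each letter of $w$ is given a value, which is passed on to the letters related to it.
At a leaf the valuation is total.

In the rules below, free variables are universally quantified, functions are written without parentheses, and $\kappa,\lambda$ range over $\Lambda$.
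The first group says that the roots are closed under products, and that a set belonging to a product contains a large row and an infinite path.
\begin{align}
&\exists r\,(\f{Base}(r)\land\f{Root}(r)) \tag{R1}\\
&\f{Root}(r)\to\f{Root}(\f{next}\,r) \tag{R2}\\
&\f{Root}(r)\land R(\f{next}\,r,b)\to\f{Prod}(b)\land R(r,\f{col}\,b) \tag{R3}\\
&\f{Prod}(b)\land S(\f{col}\,b,x)\to\exists e\,(S(b,e)\land\f{fst}\,e=\f{row}\,b\land\f{snd}\,e=x) \tag{R4}\\
&\f{Prod}(b)\land\f{Word}(w)\to\exists q\,(\f{Step}(q)\land\f{set}\,q=b\land\f{word}\,q=w) \tag{R5}\\
&\f{Step}(q)\land\neg\f{Nil}(\f{word}\,q)\to \notag\\
&\qquad \f{Step}(\f{tl}\,q)\land\f{set}\,\f{tl}\,q=\f{set}\,q\land\f{word}\,\f{tl}\,q=\f{tl}\,\f{word}\,q \notag\\
&\qquad {}\land\exists e\,(S(\f{set}\,q,e)\land\f{fst}\,e=\f{val}\,\f{tl}\,q\land\f{snd}\,e=\f{val}\,q) \tag{R6}\\
&\f{Step}(q)\to\exists q'\,(\f{Step}(q')\land\neg\f{Nil}(\f{word}\,q')\land\f{tl}\,q'=q) \tag{R7}
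\end{align}
The next rule says that a swap takes place either at the head or in the tail.
\begin{align}
\f{Swap}(d)\to{}&\f{Word}(\f{left}\,d)\land\f{Word}(\f{right}\,d) \notag\\
&\land\neg\f{Nil}(\f{left}\,d)\land\neg\f{Nil}(\f{right}\,d)\land(H_1\lor H_2) \tag{R8}
\end{align}
Here
\begin{align*}
H_1:={}&\f{hd}\,\f{left}\,d=\f{old}\,d\land\f{hd}\,\f{right}\,d=\f{new}\,d\land\f{tl}\,\f{left}\,d=\f{tl}\,\f{right}\,d,\\
H_2:={}&\f{hd}\,\f{left}\,d=\f{hd}\,\f{right}\,d\land\f{Swap}(\f{tl}\,d)\land\f{old}\,\f{tl}\,d=\f{old}\,d\land\f{new}\,\f{tl}\,d=\f{new}\,d\\
&\land\f{left}\,\f{tl}\,d=\f{tl}\,\f{left}\,d\land\f{right}\,\f{tl}\,d=\f{tl}\,\f{right}\,d .
\end{align*}
The third group describes the decision trees.
\begin{align}
&\f{Base}(r)\land R(r,b)\to\exists z\,(\f{Node}(z)\land\f{Init}(z)\land\f{Word}(\f{word}\,z)\land\f{set}\,z=b) \tag{R9}\\
&\f{Node}(z)\land\neg\f{Nil}(\f{word}\,z)\to \notag\\
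&\qquad\f{Node}(\f{ch}_\lambda z)\land\f{set}\,\f{ch}_\lambda z=\f{set}\,z\land\f{word}\,\f{ch}_\lambda z=\f{tl}\,\f{word}\,z \tag{R10}\\
&\f{Pair}(g)\land\f{Init}(\f{node}\,g)\to\neg\f{L}_\kappa(g) \tag{R11}\\
&\f{Node}(z)\land\neg\f{Nil}(\f{word}\,z)\land\f{node}\,g=\f{ch}_\lambda z\land\f{Pair}(g)\land\f{L}_\kappa(g)\to \notag\\
&\qquad\exists y\,(K_1\lor K_2\lor K_3) \tag{R12}
\end{align}
The disjuncts $K_2$ and $K_3$ are omitted when $\kappa\neq\lambda$, and
\begin{align*}
K_1:={}&\f{Pair}(y)\land\f{L}_\kappa(y)\land\f{node}\,y=z\land\f{pt}\,y=\f{pt}\,g,\\
K_2:={}&\f{pt}\,g=\f{hd}\,\f{word}\,z,\\
K_3:={}&\f{Swap}(y)\land S(\f{set}\,z,\f{left}\,y)\land S(\f{set}\,z,\f{right}\,y)\\
&\land\f{old}\,y=\f{pt}\,g\land\f{new}\,y=\f{hd}\,\f{word}\,z .
\end{align*}
The last group says that the valuation at a leaf verifies $\delta$.
Let $\delta^\circ$ be the test obtained from $\delta$ by replacing $\Diamond$ with $\dia{E}$ and $p_i$ with $\bigvee_{\lambda_i=1}\f{L}_\lambda$.
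\begin{align}
&\f{Node}(z)\land\f{Pt}(x)\to\exists g\,(\f{Pair}(g)\land\f{node}\,g=z\land\f{pt}\,g=x) \tag{R13}\\
&\f{Pair}(g)\land E(g,g')\to\f{Pair}(g')\land\f{node}\,g'=\f{node}\,g\land E(\f{pt}\,g,\f{pt}\,g') \tag{R14}\\
&\f{Pair}(g)\land E(\f{pt}\,g,x)\to\exists g'\,(E(g,g')\land\f{pt}\,g'=x) \tag{R15}\\
&\f{Pair}(g)\land\f{Nil}(\f{word}\,\f{node}\,g)\to\delta^\circ(g)\land\textstyle\bigvee_{\lambda}\f{L}_\lambda(g) \tag{R16}
\end{align}
After moving the existential quantifier of (R6) to the front of its conclusion, each of these sentences is a rule.
Let $\chi$ be the conjunction of the structural axioms, of $\Dir$, and of the Sahlqvist formulas for (R1)--(R16).

\begin{lemma}\label{lem.intended}
The component $\M(A,E)$ validates $\chi\land\McK$, and its root $0$ is wild.
\end{lemma}

Finally, we add predicates $\f{V}_1,\f{V}_2,\dots$, which do not occur in $\chi$.
For a basic modal formula $\gamma$, let $\gamma^\bullet$ be the test obtained by replacing $\Diamond$ with $\dia{E}$ and each variable $p_j$ with $\f{V}_j$.
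With $T$ ranging over all modalities, we define
\begin{align*}
\varphi_\delta&:=([U]p\to p)\land\textstyle\bigwedge_T([U]p\to[U][T]p)\land[U]\chi\land[U]\McK,\\
\varepsilon_\gamma&:=\dia{U}(\f{Pt}\land\neg\gamma^\bullet).
\end{align*}
All conjuncts of $\varphi_\delta$ except the last are Sahlqvist formulas, and $\varepsilon_\gamma$ is variable-free.

\section{Recovering a Frame from a Wild Root}\label{sec.main}

We now consider an arbitrary component that validates $\chi\land\McK$.
It need not resemble the intended one.
For instance, the rules allow a nonempty word to be its own tail.
Call a point $w$ \emph{finite} if $\f{Nil}(\f{tl}^n w)$ holds for some $n$, and let $|w|$ be the least such $n$.
One wild root, anywhere in the component, makes all words finite.

\begin{lemma}[Finiteness lemma]\label{lem.finite}
If a component validates $\chi\land\McK$ and has a wild root, then every point satisfying $\f{Word}$ is finite.
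\end{lemma}
\begin{proof}
Let $r$ be wild and let $\prec$ be a well-order of the component.
Colour each point $e$ according to whether $\f{fst}\,e\prec\f{snd}\,e$, $\f{fst}\,e=\f{snd}\,e$ or $\f{fst}\,e\succ\f{snd}\,e$.
By (R2) and Lemma~\ref{lem.roots}(i) there is $b\in R[\f{next}\,r]$ such that $S[b]$ has only one colour.
By (R3), $b$ satisfies $\f{Prod}$ and $\f{col}\,b\in R[r]$.
Since $r$ is wild, $S[\f{col}\,b]$ has an element different from $\f{row}\,b$.
So (R4) gives $e\in S[b]$ with $\f{fst}\,e\neq\f{snd}\,e$, and the colour of $S[b]$ is $\prec$ or $\succ$.

Let $w$ satisfy $\f{Word}$.
By (R5) there is a step $q$ with $\f{set}\,q=b$ and $\f{word}\,q=w$.
Suppose the colour is $\succ$.
By (R7) there are steps $q_0=q,q_1,q_2,\dots$ with $\f{tl}\,q_{i+1}=q_i$ and $\neg\f{Nil}(\f{word}\,q_{i+1})$.
By (R6) we get $\f{set}\,q_i=b$ for all $i$, and then $\f{val}\,q_i\succ\f{val}\,q_{i+1}$ for all $i$.
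This is impossible, so the colour is $\prec$.

If $w$ were not finite, then (R6) would show by induction that each $\f{tl}^i q$ is a step with set $b$ and word $\f{tl}^i w$.
It would also give $\f{val}\,\f{tl}^{i+1}q\prec\f{val}\,\f{tl}^i q$ for all $i$, which is again impossible. \qed
\end{proof}

Once words are finite, we can colour them by the sum of the values of their letters.
This shows that every valuation is represented at a leaf of a decision tree.

\begin{lemma}[Comprehension lemma]\label{lem.comprehension}
Let $\M$ be a component that validates $\chi\land\McK$ and in which every point satisfying $\f{Word}$ is finite.
If $x_0$ satisfies $\f{Pt}$, then the subframe of $(\M,E)$ generated by $x_0$ validates $\delta$.
\end{lemma}
\begin{proof}
Let $\nu\colon\M\to\Lambda$ be any valuation.
For finite $w$ put
$$
\wt(w)=\sum_{i<|w|}\nu(\f{hd}\,\f{tl}^i w),
$$
and put $\wt(w)=0$ for all other points.
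For every $d$ satisfying $\f{Swap}$ we claim that
\begin{equation}\label{eq.swap}
\wt(\f{left}\,d)+\wt(\f{right}\,d)=\nu(\f{old}\,d)+\nu(\f{new}\,d).
\end{equation}
By (R8) both words are finite and of positive length, and we use induction on $|\f{left}\,d|$.
If $H_1$ holds, the tails cancel and the heads give~\eqref{eq.swap}.
If $H_2$ holds, the heads cancel and the induction hypothesis for $\f{tl}\,d$ gives~\eqref{eq.swap}.

By (R1) there is a root $r$ satisfying $\f{Base}$.
By Lemma~\ref{lem.roots}(i) there is $b\in R[r]$ such that $\wt$ is constant on $S[b]$.
Let $z_0$ be a node given for $b$ by (R9), and let $n=|\f{word}\,z_0|$.
For $i<n$ put
$$
\lambda^i=\nu(\f{hd}\,\f{word}\,z_i),\qquad z_{i+1}=\f{ch}_{\lambda^i}z_i .
$$
By (R10) each $z_i$ is a node with $\f{set}\,z_i=b$ and $\f{word}\,z_i=\f{tl}^i\,\f{word}\,z_0$.
Let $G_i$ be the set of points $g$ with $\f{Pair}(g)$ and $\f{node}\,g=z_i$.
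We show by induction on $i\le n$ that
\begin{equation}\label{eq.labels}
g\in G_i \text{ and } \f{L}_\kappa(g)\quad\text{imply}\quad \nu(\f{pt}\,g)=\kappa .
\end{equation}
For $i=0$ this is vacuous by (R11).
For $g\in G_{i+1}$ with $\f{L}_\kappa(g)$, apply (R12) with $z=z_i$ and $\lambda=\lambda^i$.
In case $K_1$ the induction hypothesis applies to $y$.
In the other two cases $\kappa=\lambda^i$.
In case $K_2$ the claim is then immediate.
In case $K_3$ the points $\f{left}\,y$ and $\f{right}\,y$ lie in $S[b]$ and so have the same weight.
By~\eqref{eq.swap} we get $\nu(\f{pt}\,g)=\nu(\f{hd}\,\f{word}\,z_i)=\lambda^i$.

Since $\f{word}\,z_n$ satisfies $\f{Nil}$, (R16) and~\eqref{eq.labels} show that each $g\in G_n$ has exactly one label, namely $\nu(\f{pt}\,g)$, and satisfies $\delta^\circ$.
By (R14) and (R15), $G_n$ is closed under $E$, and $\f{pt}$ is a bounded morphism from $(G_n,E)$, with the valuation given by the labels, to $(\M,E,\nu)$.
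Hence $\delta$ is true under $\nu$ throughout the image of $G_n$.
This image is closed under $E$, and it contains $x_0$ by (R13).
As $\nu$ was arbitrary, the lemma follows. \qed
\end{proof}

So a component that validates $\chi\land\McK\land\varepsilon_\gamma$ and has a wild root contains a frame that validates $\delta$ and refutes $\gamma$.
If there is no such frame, then all roots are tame and $\McK$ can be replaced by a first-order condition.
If there is one, the intended component has a wild root, and its ultrapowers have words that are not finite.
After a translation to one modality we obtain our main result.

\begin{theorem}\label{thm.main}
There are a canonical basic modal formula $\varphi_0$, a first-order formula $\alpha_0(w)$, and a computable map $\theta\mapsto\varepsilon_\theta$ from second-order sentences to variable-free basic modal formulas, with the following properties.
\begin{enumerate}[(i)]
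\item In every frame, $\varphi_0$ is valid at all points satisfying $\alpha_0$.
\item If $\theta$ is valid, then $\alpha_0(w)\land\ST_w(\varepsilon_\theta)$ is a local correspondent of $\varphi_0\land\varepsilon_\theta$.
\item If $\theta$ is not valid, then $\varphi_0\land\varepsilon_\theta$ is valid in some frame but not in one of its ultrapowers.
In particular, it is not elementary.
\end{enumerate}
\end{theorem}

The lower bound given by this theorem is optimal.

\begin{corollary}\label{cor.exact}
The following sets of basic modal formulas are many-one equivalent to $\Val$: the elementary formulas, the locally elementary formulas, and the sets of canonical members of these two.
\end{corollary}

\section{Procedures and Fixpoint Witnesses}\label{sec.witnesses}

Write $\varphi_\theta$ for the canonical formula $\varphi_0\land\varepsilon_\theta$.
The formulas on which a sound elimination procedure succeeds form a recursively enumerable set of elementary formulas.
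The next corollary therefore applies to SCAN, SQEMA, ALBA and every extension of them.

\begin{corollary}\label{cor.procedures}
Let $\Gamma$ be a set of elementary formulas that is definable in arithmetic of some finite order.
Then some locally elementary canonical formula is not in $\Gamma$.
\end{corollary}
\begin{proof}
Otherwise $\Val=\{\theta\mid\varphi_\theta\in\Gamma\}$ by Theorem~\ref{thm.main}, and $\Val$ would be definable in arithmetic of the same order. \qed
\end{proof}

We turn to witnesses.
Let $\psi_\varphi$ be $\exists u\,\neg\ST_u(\varphi)$, so that $\exists\seq{X}\,\psi_\varphi$ says that $\varphi$ is not valid in the frame.
Let LFP be first-order logic with least fixpoints.

\begin{definition}
An \emph{ordered fixpoint witness} for $\varphi$ is a tuple $\seq{\beta}$ of LFP-predicates, in the language of frames with an extra symbol $<$, such that \eqref{eq.witness} holds for $\psi_\varphi$ in every frame with a well-order $<$.
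\end{definition}

This notion includes first-order and fixpoint witnesses.
It also removes the obstacle identified in~\cite{AHS25}, namely that a witness may have to choose elements.
With a well-order, every definable choice can be made by taking the least candidate.
Even so, it does not suffice.

\begin{corollary}\label{cor.witnesses}
Some locally elementary canonical formula has no ordered fixpoint witness.
\end{corollary}
\begin{proof}
Put $\alpha_\theta=\forall w\,(\alpha_0(w)\land\ST_w(\varepsilon_\theta))$.
Let $K$ be the set of those $\theta$ for which there are LFP-predicates $\seq{\beta}$ such that the LFP-sentence
$$
(\text{$<$ is a well-order})\land\neg\alpha_\theta\to\psi_{\varphi_\theta}[\seq{X}\leftarrow\seq{\beta}]
$$
is valid.
If $\theta\in K$, then every frame violating $\alpha_\theta$ refutes $\varphi_\theta$, since it can be well-ordered.
By Theorem~\ref{thm.main}(i), $\alpha_\theta$ is then a correspondent of $\varphi_\theta$, and $\theta$ is valid by (iii).
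Conversely, if $\theta$ is valid and $\varphi_\theta$ has an ordered fixpoint witness, then $\theta\in K$ by (ii).

Every satisfiable LFP-sentence has a finite or countable model~\cite{Gr02}, and LFP translates effectively into second-order logic.
So validity in LFP reduces to truth in second-order arithmetic, and $K$ is definable in third-order arithmetic.
Hence there is $\theta\in\Val\setminus K$, and $\varphi_\theta$ is as required. \qed
\end{proof}

The argument applies to any effectively given witness logic that extends first-order logic, is closed under the operations used in the displayed sentence, and has a validity problem definable in arithmetic of finite order.

Finally, there is a second-order sentence whose validity is equivalent in ZFC to the continuum hypothesis~\cite{Va01}.
Since Theorem~\ref{thm.main} is proved in ZFC, we get:

\begin{corollary}
There is a canonical basic modal formula that, provably in ZFC, is elementary if and only if the continuum hypothesis holds.
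\end{corollary}

\section{Discussion and Future Work}\label{sec.discussion}

\subsubsection{Clause sets.}
The witnesses of~\cite{AHS25} are constructed for clause sets $N$.
The models of $\exists\seq{X}\,N$ are closed under substructures and ultraproducts, so they are axiomatized by the universal $\seq{X}$-free consequences of $N$.
The quantifiers are eliminable exactly when one of these consequences implies all the others, which is a $\Sigma^0_3$ condition.
The complexity found here thus requires existential first-order quantifiers in the scope of $\exists\seq{X}$.
In a SCAN-based method these are handled by Skolemization and its reversal.

\subsubsection{Finding and verifying correspondents.}
For the formulas $\varphi_\theta$ it is easy to find the only possible correspondent, which is $\alpha_\theta$.
It is also easy to show that $\alpha_\theta$ implies the validity of $\varphi_\theta$.
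All the difficulty lies in showing that a refuting valuation exists whenever $\alpha_\theta$ fails, that is, in the step that a witness would justify.

\subsubsection{Restricted classes of frames.}
Our frames are infinite and not transitive.
We make no claim about definability over finite or transitive frames, or about intuitionistic formulas.

\subsubsection{Small examples.}
The formula $\varphi_0$ is large, and Corollary~\ref{cor.witnesses} is proved indirectly.
It would be useful to have a short elementary canonical axiom without an ordered fixpoint witness.

\section{Conclusion}

We have shown that second-order quantifier elimination for modal axioms has exactly the complexity of full second-order logic, and that canonicity does not lower it.
One McKinsey axiom on top of Sahlqvist axioms is enough to reach this complexity.
Consequently every elimination procedure misses some elementary canonical axiom, and fixpoints and well-orders do not close the gap between eliminating a quantifier and witnessing it.

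\appendix

\section{Proof of the Main Result}

We first prove the theorem with many modalities, and then translate it.
The proofs of Lemmas~\ref{lem.rules}, \ref{lem.roots}, \ref{lem.rich} and~\ref{lem.intended} follow in Appendices~\ref{app.rules} and~\ref{app.intended}.

Let $\alpha_\delta(w)$ say that $U[w]$ contains $w$, is closed under all relations, validates $\chi$ as a subframe, and contains only tame roots.
This is a first-order formula, because $\chi$ is Sahlqvist.

\begin{proposition}\label{prop.poly}
Let $\delta$ and $\gamma$ be basic modal formulas.
\begin{enumerate}[(i)]
\item The formula $\varphi_\delta$ is canonical, and it is valid at every point satisfying $\alpha_\delta$.
\item If $\delta\models\gamma$, then $\alpha_\delta(w)\land\ST_w(\varepsilon_\gamma)$ is a local correspondent of $\varphi_\delta\land\varepsilon_\gamma$.
\item If $\delta\not\models\gamma$, then $\varphi_\delta\land\varepsilon_\gamma$ is valid in some frame but not in one of its ultrapowers.
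\end{enumerate}
\end{proposition}
\begin{proof}
The conjuncts $[U]p\to p$ and $[U]p\to[U][T]p$ are valid at $w$ exactly when $U[w]$ is a generated subframe containing $w$.
So $\varphi_\delta$ is valid at $w$ exactly when this holds and $U[w]$ validates $\chi\land\McK$.
In that case $U[w]$ is a component, by the structural axioms.

(i) Since $\McK$ is valid at tame roots and at non-roots, $\alpha_\delta(w)$ implies that $\varphi_\delta$ is valid at $w$.
Suppose that a descriptive frame validates $\varphi_\delta$.
The Sahlqvist conjuncts are then valid in the underlying Kripke frame.
In particular $U$ is reflexive, so the descriptive frame validates $\Dir$ and $\McK$.
By Lemma~\ref{lem.roots}(ii) all roots are tame.
Hence every point satisfies $\alpha_\delta$, and the underlying frame validates $\varphi_\delta$.

(ii) One direction follows from (i).
For the other, let $\varphi_\delta\land\varepsilon_\gamma$ be valid at $w$.
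The component $U[w]$ contains a point $x_0$ satisfying $\f{Pt}\land\neg\gamma^\bullet$.
The predicates $\f{V}_j$ therefore give a valuation refuting $\gamma$ on the $E$-subframe generated by $x_0$.
If $U[w]$ had a wild root, this subframe would validate $\delta$ by Lemmas~\ref{lem.finite} and~\ref{lem.comprehension}, contrary to $\delta\models\gamma$.
So $\alpha_\delta(w)$ holds.

(iii) Let $(A,E)$ validate $\delta$ and refute $\gamma$.
By taking a disjoint union of copies we may assume that $A$ is infinite.
Let $\M=\M(A,E)$, with the $\f{V}_j$ interpreted on $A$ by a valuation refuting $\gamma$.
By Lemma~\ref{lem.intended}, $\M$ validates $\varphi_\delta\land\varepsilon_\gamma$.
Let $\M^*$ be an ultrapower of $\M$ over a non-principal ultrafilter on $\N$.
By \L o\'s's theorem, $\M^*$ is a component that validates $\chi$ and has a wild root.
A sequence of words of increasing length represents a point of $\M^*$ that satisfies $\f{Word}$ and is not finite.
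By Lemma~\ref{lem.finite}, $\M^*$ does not validate $\McK$, and hence does not validate $\varphi_\delta$. \qed
\end{proof}

The translation to one modality is a simple version of the simulations of Thomason and of Kracht and Wolter~\cite{Th75,KW99}.
Number the modalities and constants by distinct positive integers, with the $\f{V}_j$ last.
Define variable-free basic formulas
$$
d_j:=\Box^{j+1}\bot\land\Diamond^j\top,\qquad t_j:=\Diamond d_j\land\neg d_{j+1}\qquad(j\in\N).
$$
From a frame $\F$ with one relation $\leadsto$ we obtain a possibly empty frame $I(\F)$ for the larger language.
Its points are those satisfying $t_0$.
The constant with number $j$ is interpreted by $t_j$.
The relation with number $j$ holds of $(x,y)$ if $x\leadsto e\leadsto y$ for some $e$ satisfying $t_j$.

Correspondingly, let $\psi^t$ arise from $\psi$ by replacing the constant with number $j$ by $t_j$, and the diamond with number $j$ by $\Diamond(t_j\land\Diamond(t_0\land\cdot))$.
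Put $\psi^\flat:=t_0\to\psi^t$.

\begin{lemma}\label{lem.translation}
\begin{enumerate}[(i)]
\item The formula $\psi^\flat$ is valid at $w$ in $\F$ if and only if $w\notin I(\F)$ or $\psi$ is valid at $w$ in $I(\F)$.
\item Every frame $\M$ for the larger language is $I(\F)$ for some $\F$.
\item If $\psi$ is canonical, then so is $\psi^\flat$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By induction on $\psi$, at points of $I(\F)$ the formula $\psi^t$ is true under a valuation exactly when $\psi$ is true in $I(\F)$ under its restriction.

(ii) The points of $\F$ are those of $\M$, an edge point $(x,j,y)$ for each pair $(x,y)$ in the relation with number $j$, and points $c_0,c_1,\dots$.
The points of $\M$ and the edge points are reflexive.
We put $c_{j+1}\leadsto c_j$, $x\leadsto(x,j,y)\leadsto y$ and $(x,j,y)\leadsto c_j$.
For $x\in\M$ we put $x\leadsto c_0$, and $x\leadsto c_j$ if $x$ satisfies the constant with number $j$.
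Then $d_j$ holds only at $c_j$.
So $t_j$ holds exactly at the points of $\M$ and the edge points that see $c_j$.
It follows that $I(\F)=\M$.

(iii) Let $\F$ be a descriptive frame validating $\psi^\flat$.
Each $t_j$ defines a clopen set, images of closed sets under $\leadsto$ are closed, and $\Diamond$ preserves clopen sets.
So $I(\F)$, if nonempty, is a descriptive frame in the subspace topology.
Its clopen sets are clopen in $\F$, so it validates $\psi$ by the induction in (i).
Its underlying frame then validates $\psi$, and by (i) the underlying frame of $\F$ validates $\psi^\flat$. \qed
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm.main}.}
Take $\delta$ and $\gamma_\theta$ from Theorem~\ref{thm.thomason}.
Put $\varphi_0=(\varphi_\delta)^\flat$ and $\varepsilon_\theta=(\varepsilon_{\gamma_\theta})^\flat$.
The conjunction of these is propositionally equivalent to $(\varphi_\delta\land\varepsilon_{\gamma_\theta})^\flat$.
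Since $I$ is a first-order interpretation, there is a first-order formula $\alpha_0(w)$ saying that $w\notin I(\F)$ or $\alpha_\delta(w)$ holds in $I(\F)$.
Canonicity of $\varphi_0$ and claims (i) and (ii) now follow from Proposition~\ref{prop.poly} and Lemma~\ref{lem.translation}.
For (iii), take $\M$ and $\M^*$ from Proposition~\ref{prop.poly}(iii) and a frame $\F$ with $I(\F)=\M$.
Let $\F^*$ be its ultrapower over the same ultrafilter.
Then $I(\F^*)\cong\M^*$.
So $\F$ validates $\varphi_0\land\varepsilon_\theta$ and $\F^*$ does not. \qed

\section{Rules and Roots}\label{app.rules}

\subsubsection{Proof of Lemma~\ref{lem.rules}.}
For a path $\rho$ let $\dia{\rho}$ be the corresponding sequence of diamonds, and let $\rho^\smile$ be the converse path, where $U^\smile=U$.
Take propositional variables $p_x$ and $p_{x'}$.
Obtain $B^\sharp$ from $B$ by the following replacements, where $\zeta$ is a test and $v,v'\in\{x,x'\}$:
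\begin{align*}
\zeta(y)&\mapsto\zeta, & \zeta(v)&\mapsto\dia{U}(p_v\land\zeta),\\
\rho(v,y)&\mapsto\dia{\rho^\smile}p_v, & \rho(v,v')&\mapsto\dia{U}(p_v\land\dia{\rho}p_{v'}).
\end{align*}
The formula
$$
p_x\land\eta\land\dia{\pi}(p_{x'}\land\eta')\to\dia{U}B^\sharp
$$
is Sahlqvist.
Its consequent is positive in both variables.
So it is valid in a component exactly when the consequent holds under each valuation $p_x=\{x\}$, $p_{x'}=\{x'\}$ for which $\eta(x)\land\pi(x,x')\land\eta'(x')$.
Under such a valuation, $B^\sharp$ is true at $y$ exactly when $B(x,x',y)$ holds. \qed

\subsubsection{Proof of Lemma~\ref{lem.roots}.}
(i) For each colour $i$, $\McK$ gives $b_i\in R[r]$ such that $S[b_i]$ is contained in $c^{-1}(i)$ or disjoint from it.
By $\Dir$ there is $b\in R[r]$ with $S[b]\subseteq\bigcap_i S[b_i]$.

(ii) Let $r$ be a root.
For clopen $P$, let $C_P$ be the set of $b\in R[r]$ such that $S[b]$ is contained in $P$ or disjoint from it.
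This set is closed, and it is nonempty by $\McK$.
Since $\Dir$ is Sahlqvist, it holds in the underlying frame, so the sets $C_P$ have the finite intersection property.
By compactness some $b$ lies in all of them.
Clopen sets separate points, so $S[b]$ has at most one element. \qed

\section{The Intended Component}\label{app.intended}

\subsubsection{Proof of Lemma~\ref{lem.rich}.}
We show that $A^*$ is not a union of finitely many sets $b_1,\dots,b_m$ none of which is rich.
Suppose it is.
Each $\sim_{b_i}$ is reflexive and symmetric.
Since $b_i$ is not rich, we can choose one after another $m+1$ pairwise unrelated letters, which form a set $J_i$.
Consider the $(m+1)^m$ words $x_1\cdots x_m$ with $x_i\in J_i$.
Two of them that differ only at position $i$ cannot both lie in $b_i$.
So $b_i$ contains at most $(m+1)^{m-1}$ of them.
Since $m(m+1)^{m-1}<(m+1)^m$, we have a contradiction.

Hence the complements of the non-rich sets have the finite intersection property, and any ultrafilter containing them consists of rich sets.
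If $b$ is finite, then all but finitely many letters are $\sim_b$-related only to themselves.
As $A$ is infinite, a finite set is therefore not rich. \qed

\subsubsection{Proof of Lemma~\ref{lem.intended}.}
The roots are the numbers $n$.
The axioms $\Dir$ and $\McK$ hold because each $\U_n$ is an ultrafilter.
The root $0$ is wild because the members of $\U_0$ are infinite.
The structural axioms, (R1) and (R2) are immediate.

Rules (R3) and (R4) hold because $y^b_0\in D_b$; in (R4) take $e=(y^b_0,x)$.
In (R5) take $q=(b,w)$.
In (R6) take $e=(y^b_{|w|-1},y^b_{|w|})$, where $q=(b,w)$.
In (R7) take $q'=(b,xw)$ for any letter $x$.
In (R8), $H_1$ holds if $u$ is empty and $H_2$ holds otherwise.

For (R9), the set $b\in\U_0$ is rich.
If $w$ lists a finite set $T$ showing this, then $(b,w,\emptyset)$ is a node.
For (R10), a letter outside $\mathrm{dom}\,h'$ is related to a letter of $w$ but not to $\f{hd}\,w$, so it is related to a letter of $\f{tl}\,w$.
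Rule (R11) is immediate.
For (R12), let $z=(b,w,h)$ and $g=(\f{ch}_\lambda z,x)$ with $h'(x)=\kappa$.
If $x\in\mathrm{dom}\,h$, then $K_1$ holds with $y=(z,x)$.
Otherwise $\kappa=\lambda$ and $x\sim_b\f{hd}\,w$, which gives $K_2$ or $K_3$.

Rules (R13)--(R15) hold because the pairs over a fixed node form a copy of $(A,E)$.
For (R16), if $w$ is empty then $h$ is total.
The labels on the copy then form a valuation, under which $\delta$ is true because $(A,E)$ validates $\delta$. \qed

\section{The Upper Bound}

\subsubsection{Proof of Corollary~\ref{cor.exact}.}
By Theorem~\ref{thm.main}, the map $\theta\mapsto\varphi_0\land\varepsilon_\theta$ reduces $\Val$ to each of the four sets.
For the converse we use a standard argument, cf.~\cite{Va01}.
There is a second-order sentence $\Theta$ whose models are, up to isomorphism, the levels $(V_\xi,\in)$ of the cumulative hierarchy for limit ordinals $\xi>\omega$.

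From a modal formula $\varphi$ compute the set-theoretic sentence $\sigma_\varphi$ saying that for every first-order sentence $\alpha$ there is a frame in which exactly one of $\varphi$ and $\alpha$ is valid.
If a frame belongs to such a $V_\xi$, then so do all its valuations and all families of its subsets.
So $V_\xi$ evaluates modal validity and first-order truth in that frame correctly.
Countably many frames always lie in a common $V_\xi$.
Hence $\sigma_\varphi$ is true if and only if it is true in some such $V_\xi$.
Therefore $\varphi$ is elementary if and only if $\Theta\to\neg\sigma_\varphi$ is valid.

For local elementarity, use formulas $\alpha(w)$ and frames with a distinguished point.
To include canonicity, add to $\sigma_\varphi$ the disjunct that some descriptive frame validates $\varphi$ while its underlying frame does not.
This statement too is true if and only if it is true in some such $V_\xi$. \qed

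\end{document}
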